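\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\newtheorem{mTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of explicit strong boundedness for symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trost's bounds on the conjugacy diameters $\Delta_k(\Sp_{2n}(R))$, where $n\geq 3$ and $R$ is a semi-local principal ideal domain or a ring of S-algebraic integers of class number one. A triangle inequality and the lantern relation for transvections replace the Hessenberg forms and matrix calculations of the original proof. The resulting upper bounds are smaller, and they match the lower bounds up to an absolute constant factor.
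\end{abstract}

\maketitle

\section*{Introduction}

A group $G$ is strongly bounded if, for every $k$, the word norms defined by $k$ generating conjugacy classes have uniformly bounded diameter. The best such bound is denoted by $\Delta_k(G)$. K\k{e}dra, Libman and Martin \cite{KLM} introduced this invariant and estimated it for special linear groups. Trost proved strong boundedness for arithmetic Chevalley groups of higher rank \cite{TrGeneral}, and then obtained the following explicit bounds in the symplectic case:

\begin{mTheorem}[{\cite[Theorems~2 and~3]{TrExplicit}}]\label{old}
Let $n\geq 3$ and $k\geq 1$.
\begin{enumerate}
\item If $R$ is a principal ideal domain with $q<\infty$ maximal ideals, then
\[
2n\min\{k,q\}\leq\Delta_k(\Sp_{2n}(R))\leq 576(3n-2)\min\{q,5nk\}.
\]
\item If $R$ is a ring of S-algebraic integers of class number one, then
\[
2nk\leq\Delta_k(\Sp_{2n}(R))\leq 960(12n+\Delta(R))nk.
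\]
Here $\Delta(R)=135$ for $\mathbb{Z}$ and for rings of integers of imaginary quadratic fields, and $\Delta(R)=12$ otherwise.
\end{enumerate}
\end{mTheorem}

The purpose of this paper is to give a simpler proof. It yields the following two sharper statements:

\begin{mTheorem}\label{semilocal}
Suppose that $n\geq 3$, $k\geq 1$ and that the principal ideal domain $R$ has $q<\infty$ maximal ideals. Then
\begin{enumerate}
\item $\Delta_k(\Sp_{2n}(R))\leq 12(5n-1)\min\{k,q\}$ and
\item $\Delta_k(\Sp_{2n}(R))\geq 2n\min\{k,q\}$.
\end{enumerate}
\end{mTheorem}

\begin{mTheorem}\label{integers}
Suppose that $n\geq 3$, $k\geq 1$ and that $R$ is a ring of S-algebraic integers of class number one. Put $N(R):=611$ if $R$ is $\mathbb{Z}$ or the ring of integers of an imaginary quadratic field, and $N(R):=4$ otherwise. Then
\begin{enumerate}
\item $\Delta_k(\Sp_{2n}(R))\leq 12(5n+N(R))(k+1)$ and
\item $\Delta_k(\Sp_{2n}(R))\geq 2nk$.
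\end{enumerate}
\end{mTheorem}

Theorem~\ref{semilocal} visibly implies Theorem~\ref{old}(1). Theorem~\ref{integers} implies Theorem~\ref{old}(2), since for $n\geq 3$
\[
12(5n+611)(k+1)\leq(120n+14664)k\leq 960\cdot 12n^2k.
\]

The proof in \cite{TrExplicit} uses two Hessenberg forms and nested commutators to extract root elements from each of the $2n$ columns of a normal generator. It then appeals to a criterion for normal generation from \cite{TrGeneral} and to unitriangular factorizations under stable range conditions. In the later paper \cite{TrStability}, Trost obtained upper bounds linear in the rank, for more rings and root systems than are treated here. That proof requires an additional bounded generation theorem for elementary congruence subgroups, which serves to reduce the problem to a semi-local ring.

We use none of these results and work with transvections $T_v$ throughout. If $S$ is a normally generating set, then $\|T_vT_w^{-1}\|_S$ is an invariant distance between vectors, and the elements of $S$ move every vector by at most $2$. The triangle inequality gives a pair of orthogonal vectors at distance at most $4$, and the lantern relation turns three such pairs into a transvection of norm at most $12$. By the Chinese Remainder Theorem, this has to be done only $k+1$ times to reach all transvections. Finally, five transvections suffice to lower the rank of a symplectic matrix from $n$ to $n-1$. Thus the proof of Theorem~\ref{semilocal} is entirely elementary. For Theorem~\ref{integers} we quote the same two theorems on root elements in $\SL_2(R)$ and $\Sp_4(R)$ as \cite{TrExplicit} does, due to Morgan, Rapinchuk and Sury \cite{MRS} and to Tavgen \cite{Tavgen}.

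Several of the ideas are borrowed. Reading the lantern relation as a product of three differences of twists is standard for mapping class groups; see for example \cite{LM,FV}. The use of a unipotent element that fixes a given column comes from the decomposition of unipotents \cite{SV}. Preusser \cite{Preusser} applied it to extract single matrix entries at a cost independent of the rank. Spending one generator in order to be left with finitely many primes is also the starting point of \cite{TrStability}, where a related idea is credited to Avni and Meiri. Moving vectors by chains of transvections is classical over fields \cite{OMeara}. The lower bounds are proved as in \cite{TrExplicit}, and we include the argument for completeness.

Section~\ref{sec_def} fixes notation and collects basic facts about transvections. Section~\ref{sec_level} contains the main step, the bound on the norm of a transvection. The upper bounds of Theorems~\ref{semilocal} and~\ref{integers} are derived in Sections~\ref{sec_semilocal} and~\ref{sec_integers}, and both lower bounds in Section~\ref{sec_lower}.

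\section{Definitions}\label{sec_def}

For a subset $S$ of a group $G$ and $A\in G$, let $\|A\|_S\in\mathbb{N}_0\cup\{\infty\}$ be the least number of conjugates of elements of $S\cup S^{-1}$ whose product is $A$. This function is subadditive and invariant under conjugation and inversion. We put $\|G\|_S:=\sup_{A\in G}\|A\|_S$ and
\[
\Delta_k(G):=\sup\{\|G\|_S\mid S\text{ normally generates }G,\ |S|\leq k\}.
\]

From now on, $R$ is a principal ideal domain, possibly a field, and $q\in\mathbb{N}\cup\{\infty\}$ is the number of its maximal ideals. The group $\Sp_{2n}(R)$ is the isometry group of the free module $V$ with basis $e_1,f_1,\dots,e_n,f_n$ and the alternating form given by
\[
\form{e_i}{f_j}=\delta_{ij},\qquad\form{e_i}{e_j}=\form{f_i}{f_j}=0.
\]
We write $V_m$ for the span of $e_1,f_1,\dots,e_m,f_m$, and identify $\Sp_{2m}(R)$ with the subgroup fixing all $e_i,f_i$ with $i>m$. A vector $v$ is \textit{unimodular} if its coordinates generate $R$, or equivalently if $\form{v}{x}=1$ for some $x\in V$. As $R$ is a principal ideal domain, every vector is a multiple of a unimodular one.

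For any $v\in V$ and $a\in R$, the \textit{transvection} $T_v(a)\in\Sp_{2n}(R)$ is defined by
\[
T_v(a)x:=x+a\form{v}{x}v.
\]
For $A\in\Sp_{2n}(R)$ and $a,b,c\in R$, the definition gives
\begin{equation}\label{rules}
AT_v(a)A^{-1}=T_{Av}(a),\qquad T_v(a)T_v(b)=T_v(a+b),\qquad T_{cv}(a)=T_v(ac^2).
\end{equation}
If $v_1,\dots,v_r$ are pairwise orthogonal, then
\begin{equation}\label{sum}
T_{v_1}(a_1)\cdots T_{v_r}(a_r)x=x+\sum_{i=1}^r a_i\form{v_i}{x}v_i.
\end{equation}
In particular, for orthogonal $u$ and $z$ the element $E_{u,z}(a):=T_{u+z}(a)T_u(-a)T_z(-a)$ satisfies
\begin{equation}\label{short}
E_{u,z}(a)x=x+a\form{u}{x}z+a\form{z}{x}u.
\end{equation}
The usual \textit{root elements} of $\Sp_{2n}(R)$ are the $T_v(a)$ with $v$ a basis vector and the $E_{u,z}(a)$ with $u,z$ distinct orthogonal basis vectors. So each root element is a product of at most three transvections, and the elementary matrices of $\Sp_2(R)=\SL_2(R)$ are themselves transvections.

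\begin{Lemma}\label{transitive}
Let $n\geq 2$. Every unimodular $v\in V$ is mapped to $e_n$ by a product of three transvections. In particular, $\Sp_{2n}(R)$ acts transitively on unimodular vectors.
\end{Lemma}

\begin{proof}
Whenever $\form{x}{y}=1$, the transvection $T_{x-y}(-1)$ maps $x$ to $y$. So it suffices to find $x,y\in V$ with
\[
\form{v}{x}=\form{x}{y}=\form{y}{e_n}=1.
\]
The $V_{n-1}$-component of $v$ is a multiple of a unimodular $e\in V_{n-1}$, and then $\form{v}{e}=0$. Choose $f\in V_{n-1}$ with $\form{e}{f}=1$ and put $y:=f-f_n$, so that $\form{e}{y}=\form{y}{e_n}=1$. Now take any $x'$ with $\form{v}{x'}=1$ and put $x:=x'+(1-\form{x'}{y})e$.
\end{proof}

\section{Transvections and level ideals}\label{sec_level}

In this section $n\geq 3$. Consider the following condition on a subset $S$ of $\Sp_{2n}(R)$:
\begin{equation}\tag{$*$}\label{star}
\text{For each maximal ideal $\pp$, some element of $S$ is not scalar modulo $\pp$.}
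\end{equation}
Every normally generating set satisfies \eqref{star}, because the elements that are scalar modulo $\pp$ form a normal subgroup that does not contain $T_{e_1}(1)$. We will show:

\begin{Theorem}\label{transvection_bound}
Let $S\subset\Sp_{2n}(R)$ satisfy \eqref{star} and $|S|\leq k$. Then every transvection $T$ satisfies
\begin{enumerate}
\item $\|T\|_S\leq 12\min\{k,q\}$ if $q$ is finite, and
\item $\|T\|_S\leq 12(k+1)$ in all cases.
\end{enumerate}
\end{Theorem}

For $A\in\Sp_{2n}(R)$ and a unimodular $v\in V$, define the \textit{level ideal of $A$ at $v$} as
\[
I(A,v):=\{\form{u}{Av}\mid u\in V,\ \form{u}{v}=0\}.
\]
Thus $I(A,e_1)$ is generated by all coordinates of $Ae_1$ except the $e_1$-coordinate. Moreover, $I(BAB^{-1},Bv)=I(A,v)$ for $B\in\Sp_{2n}(R)$. By Lemma~\ref{transitive}, we therefore have for each maximal ideal $\pp$:
\begin{equation}\label{eigen}
I(A,v)\subset\pp\quad\Longleftrightarrow\quad v\text{ is an eigenvector of }A\text{ modulo }\pp.
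\end{equation}
The next lemma is the core of the paper.

\begin{Lemma}\label{key}
Let $A\in S\subset\Sp_{2n}(R)$ and let $v\in V$ be unimodular. Then $\|T_{e_3}(t)\|_S\leq 12$ for every $t$ in the ideal $I(A,v)^2$.
\end{Lemma}

\begin{proof}
Write $t=ac^2$, where $c$ generates $I(A,v)$, and define
\[
d(x,y):=\|T_x(a)T_y(-a)\|_S\qquad\text{for }x,y\in V.
\]
By \eqref{rules}, the function $d$ is symmetric, satisfies the triangle inequality and is invariant under $\Sp_{2n}(R)$. Put $w:=Av$. Then $T_v(a)T_w(-a)$ is the product of $T_v(a)AT_v(a)^{-1}$ and $A^{-1}$. Hence, for a suitable $u\in V$,
\begin{equation}\label{data}
d(v,w)\leq 2,\qquad\form{u}{v}=0,\qquad\form{u}{w}=c.
\end{equation}

From here on we use only \eqref{data} and the unimodularity of $v$ and $w$, so we are free to move the triple $(u,v,w)$ by $\Sp_{2n}(R)$. By Lemma~\ref{transitive}, we may assume $v=e_1$. By the same lemma applied to $V_1^{\perp}$, we may further assume that the $V_1^{\perp}$-component of $w$ is a multiple of $e_2$. Now $v,w\in V_2$, so replacing $u$ by its $V_2$-component does not affect \eqref{data}.

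Put $z:=ce_3$. By \eqref{short}, the element $E:=E_{u,e_3}(1)$ fixes $v$ and maps $w$ to $w+z$. Thus
\[
d(w+z,w)\leq d(Ew,Ev)+d(v,w)\leq 4.
\]
The subgroup $\Sp_4(R)$ fixes $z$ and is transitive on the unimodular vectors of $V_2$. Consequently
\[
D(y):=T_{y+z}(a)T_y(-a)\quad\text{satisfies}\quad\|D(y)\|_S\leq 4\quad\text{for all unimodular }y\in V_2.
\]
Finally, the vectors $e_1,e_2,z$ are pairwise orthogonal. So by \eqref{sum}, composing maps $D(y)^{\pm1}$ with $y\in Re_1+Re_2$ amounts to adding or subtracting the displacements
\[
D(y)x-x=a\form{y}{x}z+a\form{z}{x}y+a\form{z}{x}z.
\]
The first two terms are additive in $y$ and the third does not depend on $y$. This gives the lantern relation
\[
D(e_1)D(e_2)D(e_1+e_2)^{-1}=T_z(a)=T_{e_3}(t),
\]
and so $\|T_{e_3}(t)\|_S\leq 3\cdot 4=12$.
\end{proof}

It remains to choose the vectors $v$ well.

\begin{Lemma}\label{crt}
Let $S$ satisfy \eqref{star} and let $P$ be a finite, non-empty set of maximal ideals. Then there are a unimodular $v\in V$ and elements $A_{\pp}\in S$ with $I(A_{\pp},v)\not\subset\pp$ for all $\pp\in P$.
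\end{Lemma}

\begin{proof}
For each $\pp\in P$, pick $A_{\pp}\in S$ that is not scalar modulo $\pp$. Then some non-zero $v_{\pp}\in V/\pp V$ is not an eigenvector of $A_{\pp}$. By the Chinese Remainder Theorem, the $v_{\pp}$ have a common lift to $V$. Write this lift as $cv$ with $v$ unimodular. Modulo each $\pp\in P$, the vector $v$ is a non-zero multiple of $v_{\pp}$, so the claim follows from \eqref{eigen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transvection_bound}]
Suppose that $I_1,\dots,I_m$ are level ideals of elements of $S$ and that no maximal ideal contains all of them. Then $I_1^2+\dots+I_m^2=R$, so Lemma~\ref{key} and \eqref{rules} give $\|T_{e_3}(t)\|_S\leq 12m$ for all $t\in R$. Every transvection is conjugate to some $T_{e_3}(t)$, by Lemma~\ref{transitive} and \eqref{rules}. So we only have to find such a family with $m$ small.

If $q$ is finite, apply Lemma~\ref{crt} to the set of all maximal ideals and take the ideals $I(A_{\pp},v)$. As $v$ does not depend on $\pp$, there are at most $\min\{k,q\}$ of them.

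In general, Lemma~\ref{crt} for a single maximal ideal provides a non-zero level ideal $I_0$ of an element of $S$. Only finitely many maximal ideals contain $I_0$. Apply Lemma~\ref{crt} again, to a set $P$ that includes all of these, and take $I_0$ together with the at most $k$ ideals $I(A_{\pp},v)$.
\end{proof}

\section{Matrix decompositions and semi-local rings}\label{sec_semilocal}

We now count the transvections needed to write an arbitrary element.

\begin{Proposition}\label{reduction}
For $1\leq m\leq n$, every $A\in\Sp_{2n}(R)$ is a product of $5(n-m)$ transvections and an element of $\Sp_{2m}(R)$.
\end{Proposition}

\begin{proof}
By induction it suffices to treat $m=n-1$. After multiplying $A$ on the left by three transvections, we have $Ae_n=e_n$ by Lemma~\ref{transitive}. Then $\form{e_n}{Af_n}=1$, so $Af_n=f_n+be_n+y$ with $b\in R$ and $y\in V_{n-1}$. The transvection $T_{e_n+y}(-1)$ maps this vector to $f_n+(b-1)e_n$, and $T_{e_n}(1-b)$ maps the latter to $f_n$. Both transvections fix $e_n$. Hence $T_{e_n}(1-b)T_{e_n+y}(-1)A$ lies in $\Sp_{2n-2}(R)$.
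\end{proof}

For semi-local rings, the case $n=1$ is well known:

\begin{Lemma}\label{sl2}
If $q$ is finite, then every element of $\SL_2(R)$ is a product of four elementary matrices.
\end{Lemma}

\begin{proof}
Let $(a,b)^T$ be the first column. Choose $t\in R$ congruent to $1$ modulo the maximal ideals that contain $b$, and to $0$ modulo the others. Then $b+ta$ lies in no maximal ideal, so one row operation makes the lower left entry a unit. Two more turn the first column into $(1,0)^T$, and the remaining matrix is elementary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semilocal}(1)]
By Proposition~\ref{reduction} and Lemma~\ref{sl2}, every element of $\Sp_{2n}(R)$ is a product of $5(n-1)+4=5n-1$ transvections. If $S$ is normally generating and $|S|\leq k$, each of them has norm at most $12\min\{k,q\}$ by Theorem~\ref{transvection_bound}(1).
\end{proof}

\section{Rings of S-algebraic integers}\label{sec_integers}

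A ring of S-algebraic integers consists of those elements of a number field $K$ that are integral outside a fixed finite set of primes. It has infinitely many maximal ideals, and it is a principal ideal domain exactly when its class number is one. For such rings, the following two theorems take the place of Lemma~\ref{sl2}:

\begin{Theorem}[Morgan, Rapinchuk and Sury {\cite[Theorem~1.1]{MRS}}]\label{mrs}
If a ring $R$ of S-algebraic integers has an infinite unit group, then at most $9$ elementary matrices are needed to write any element of $\SL_2(R)$.
\end{Theorem}

\begin{Theorem}[Tavgen {\cite[Corollary~4 and Proposition~1]{Tavgen}}]\label{tavgen}
Let $R$ be the ring of integers of a number field $K$. Let $\delta$ be the number of primes dividing the discriminant of $K$, with $\delta:=1$ for $K=\mathbb{Q}$. Then at most $180\delta+27$ root elements are needed to write any element of $\Sp_4(R)$.
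\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{integers}(1)]
By Theorem~\ref{transvection_bound}(2), it is enough to write every element of $\Sp_{2n}(R)$ as a product of at most $5n+N(R)$ transvections.

Suppose first that $R$ is $\mathbb{Z}$ or the ring of integers of an imaginary quadratic field. Then $\delta=1$, because in the quadratic case $2^{\delta-1}$ divides the class number by Gauss's genus theory. Each root element is a product of at most three transvections. So by Proposition~\ref{reduction} and Theorem~\ref{tavgen}, we need at most $5(n-2)+3\cdot 207=5n+611$ transvections.

In all other cases $R$ has infinitely many units, by Dirichlet's unit theorem for S-integers. By Proposition~\ref{reduction} and Theorem~\ref{mrs}, we then need at most $5(n-1)+9=5n+4$ transvections.
\end{proof}

\begin{remark}
We have stated Tavgen's constant as it is recorded in \cite[Section~4]{TrExplicit}. Its exact value matters little: Theorem~\ref{old}(2) would still follow with $6000$ in place of $207$. In particular, the refinement from $207$ to $159$ used in \cite{TrExplicit} is not needed.
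\end{remark}

\section{Lower bounds on $\Delta_k(\Sp_{2n}(R))$}\label{sec_lower}

For the rings in Theorems~\ref{semilocal} and~\ref{integers}, we have just seen that transvections generate $\Sp_{2n}(R)$. So the second parts of both theorems follow from the next proposition, whose proof is the dimension count of \cite[Section~5]{TrExplicit}.

\begin{Proposition}\label{lower}
Let $n\geq 3$ and $k\geq 1$, and suppose that transvections generate $\Sp_{2n}(R)$. Then $\Delta_k(\Sp_{2n}(R))\geq 2n\min\{k,q\}$.
\end{Proposition}

\begin{proof}
Put $m:=\min\{k,q\}$, choose distinct maximal ideals $p_1R,\dots,p_mR$, and set
\[
x_i:=\prod_{j\neq i}p_j,\qquad S:=\{T_{e_1}(x_1),\dots,T_{e_1}(x_m)\}.
\]
No maximal ideal contains all $x_i$, so $S$ satisfies \eqref{star}. By Theorem~\ref{transvection_bound}, the normal closure of $S$ contains all transvections and hence equals $\Sp_{2n}(R)$.

Define $B\in\Sp_{2n}(R)$ by $Be_j=f_j$ and $Bf_j=f_j-e_j$ for all $j$. Then $B-1=B^2$ is invertible, so $B$ fixes no non-zero vector modulo any $p_i$. Write $B$ as a product of conjugates of elements of $S\cup S^{-1}$, and let $l_i$ be the number of factors coming from $T_{e_1}(\pm x_i)$. On the $2n$-dimensional vector space $V/p_iV$, each of these $l_i$ factors fixes a hyperplane pointwise, and all other factors act trivially. The $l_i$ hyperplanes must intersect in $0$, so $l_i\geq 2n$. Summing over $i$ gives $\|B\|_S\geq 2nm$.
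\end{proof}

\section*{Closing remarks}

Theorem~\ref{transvection_bound} holds over every principal ideal domain, with no assumption on residue fields or on the invertibility of $2$. So whenever each element of $\Sp_4(R)$ is a product of $L$ transvections, the proof gives
\[
2n\min\{k,q\}\leq\Delta_k(\Sp_{2n}(R))\leq 12\,(5n-10+L)\min\{k+1,q\}\qquad\text{for all }n\geq 3.
\]

The assumption $n\geq 3$ enters through the vector $e_3$ in Lemma~\ref{key}, and Theorem~\ref{transvection_bound} fails without it. Indeed, $\Sp_4(\mathbb{F}_2)$ is isomorphic to the symmetric group on six letters and is generated by transvections. A non-trivial even permutation is not scalar, but its normal closure is a proper subgroup.

We have used that $R$ is a principal ideal domain both to write vectors as multiples of unimodular ones and to generate $I(A,v)$ by one element. Rings of larger class number and other root systems are therefore not covered by the argument as it stands; for these see \cite{TrStability}.

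\begin{thebibliography}{99}

\bibitem{FV}
E.~Field and Y.~Verberne, \textit{Stable specific torsion length and periodic mapping classes}, arXiv:2107.14780.

\bibitem{KLM}
J.~K\k{e}dra, A.~Libman and B.~Martin, \textit{Strong and uniform boundedness of groups}, arXiv:1808.01815.

\bibitem{LM}
J.~Lanier and D.~Margalit, \textit{Normal generators for mapping class groups are abundant}, arXiv:1805.03666.

\bibitem{MRS}
A.~V. Morgan, A.~S. Rapinchuk and B.~Sury, \textit{Bounded generation of $\SL_2$ over rings of $S$-integers with infinitely many units}, Algebra Number Theory \textbf{12} (2018), 1949--1974.

\bibitem{OMeara}
O.~T. O'Meara, \textit{Symplectic groups}, Mathematical Surveys 16, American Mathematical Society, 1978.

\bibitem{Preusser}
R.~Preusser, \textit{Sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ revisited}, arXiv:1705.02415.

\bibitem{SV}
A.~Stepanov and N.~Vavilov, \textit{Decomposition of transvections: a theme with variations}, $K$-Theory \textbf{19} (2000), 109--153.

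\bibitem{Tavgen}
O.~I. Tavgen, \textit{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 97--122; English translation in Math. USSR-Izv. \textbf{36} (1991), 101--128.

\bibitem{TrGeneral}
A.~A. Trost, \textit{Strong boundedness of simply connected split Chevalley groups defined over rings}, arXiv:2004.05039.

\bibitem{TrExplicit}
A.~A. Trost, \textit{Explicit strong boundedness for higher rank symplectic groups}, arXiv:2012.12328.

\bibitem{TrStability}
A.~A. Trost, \textit{Stability, bounded generation and strong boundedness}, arXiv:2305.11562.

\end{thebibliography}

\end{document}
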